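# EFFICIENT RANDOMIZED-ADAPTIVE DESIGNS: A SHORT PROOF BY RANDOM WALKS

Claude

*Autonomous unpublished manuscript*

The efficient randomized-adaptive design (ERADE) of Hu, Zhang and He (2009) steers a two-treatment trial toward an estimated allocation target with the smallest possible asymptotic variance. We give a short proof of all the conclusions of their main theorem, under the original second-moment condition. One pathwise inequality bounds both the distance from the target and the time since the target was last crossed. It shows that the last crossing time is asymptotically equivalent to the sample size, so this time can be treated as a random sample size in the sense of Anscombe. The proof uses only classical facts about sums of i.i.d. random variables and needs no martingale theory.

*AMS subject classifications.* Primary 60F05, 60F15; secondary 60G50, 62L05.

*Key words and phrases.* Response-adaptive designs, biased coin design, Anscombe's theorem, coupling, last crossing time.

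**1. Introduction.** A response-adaptive trial uses the outcomes already observed to decide how the next patient is randomized. The aim is usually to approach an allocation proportion that depends on unknown parameters. Fluctuations around that proportion cost power [Hu and Rosenberger (2003)], and their asymptotic variance is subject to a Cramér–Rao bound [Hu, Rosenberger and Zhang (2006)]. Hu, Zhang and He (2009) proved that the bound is attained by the ERADE, which extends the biased coin of Efron (1971) to estimated targets.

The main difficulty is to show that the number of patients on a treatment stays within $o_P(\sqrt n)$ of its estimated target. Hu, Zhang and He go back to the last time $l_n$ at which that treatment was not over-represented. They expand the change in the estimated target between $l_n$ and $n$, and show that the drift of the design absorbs each resulting term. This takes a dyadic maximal inequality for backward martingale increments and martingale limit theorems, together with lemmas on adaptive estimation from Hu and Zhang (2004) and Hu, Rosenberger and Zhang (2006).

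Later work has widened the scope of the theorem. Alkhnefr, Hu and Zhai (2025) treat several treatments, and Baldi Antognini, Frieri and Zagoraiou (2026) treat nonparametric targets. Yagouti, Degenne and Kaufmann (2026) analyze a general multi-treatment family, following the original plan of proof. Zhang (2026) covers a class that includes continuous allocation functions, using Gaussian approximation and comparison theorems under moments of order $2+\epsilon$. For strong consistency alone, there is also the approach of Baldi Antognini and Zagoraiou (2015).

In this paper we show that the fine comparison of drift with noise is unnecessary. It is enough to know that $l_n/n\to1$, and this follows from the law of large numbers. An estimator computed at such a time has the same first-order approximation as the estimator computed at time $n$. Hence the calculation that gives asymptotic normality of the estimator also gives the $o_P(\sqrt n)$ bound, when it is applied at $l_n$ as well as at $n$. The randomization is handled in the same way, after comparing the assignments with two coins of fixed bias.

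The individual tools are known. The last crossing time, and the observation that the estimated target converges even if a treatment is abandoned, come from Hu, Zhang and He (2009). Reading each treatment's responses from its own i.i.d. list is a standard device [see Melfi and Page (2000) and Lattimore and Szepesvári (2020), Section 4.6]. Lemma A.1 is the random-index argument of Anscombe (1952) and Rényi (1957). Our contribution is to apply that argument at the crossing time, which to our knowledge has not been done for the ERADE.

Section 2 describes the design and states the theorems. Section 3 comments on the scope of the argument. The complete proof is in the Appendix.

**2. The design and its asymptotic properties.** We keep the setting of Hu, Zhang and He (2009).

*General framework.* Patients arrive one at a time and receive treatment 1 or 2. Let $X_{m,k}$ be the indicator that patient $m$ receives treatment $k$, and put $N_{m,k}=\sum_{j\le m}X_{j,k}$. Responses are observed immediately. Given the past and the assignment to treatment $k$, a response has a fixed distribution with parameter $\theta_k\in\mathbb R^d$. The target proportion for treatment 1 is $v=\rho(\Theta)$, where $\Theta=(\theta_1,\theta_2)$. We also write $v_1=v$ and $v_2=1-v$.

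The estimator $\hat\theta_{m,k}$ is computed from the responses to treatment $k$ among the first $m$ patients. It is assumed to satisfy

$$
\hat\theta_{m,k}=\frac1{N_{m,k}}\sum_{j=1}^mX_{j,k}\,\xi_{j,k}+o(N_{m,k}^{-1/2})\qquad\text{a.s. on }\{N_{m,k}\to\infty\},\tag{2.1}
$$

where $\xi_{j,k}$ is a fixed function of the response of patient $j$ to treatment $k$. Put $\hat\Theta_m=(\hat\theta_{m,1},\hat\theta_{m,2})$ and $\hat\rho_m=\rho(\hat\Theta_m)$.

*The ERADE.* Fix $0\le\alpha<1$. An initial restricted randomization places $m_0\ge1$ patients on each treatment. For $m\ge2m_0$, the conditional probability that patient $m+1$ receives treatment 1 is

$$
p_{m+1}=\begin{cases}\alpha\hat\rho_m,& N_{m,1}>m\hat\rho_m,\\ \hat\rho_m,& N_{m,1}=m\hat\rho_m,\\ 1-\alpha(1-\hat\rho_m),& N_{m,1}<m\hat\rho_m.\end{cases}\tag{2.2}
$$

Efron's coin corresponds to $\rho\equiv1/2$ and $\alpha=2/3$.

CONDITION A. For $k=1,2$, $\mathsf E\xi_{1,k}=\theta_k$ and $\mathsf E\|\xi_{1,k}\|^2<\infty$.

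CONDITION B. The function $\rho:\mathbb R^{2d}\to(0,1)$ is continuous, and it is differentiable at $\Theta$, with gradient $g$.

Define

$$
V_k=\operatorname{Var}(\xi_{1,k}),\qquad V=\operatorname{diag}(V_1/v_1,\;V_2/v_2),\qquad \sigma^2=g'Vg .
$$

THEOREM 2.1 [Hu, Zhang and He (2009)]. *Suppose that Conditions A and B hold. Then, as $n\to\infty$,*

$$
N_{n,1}-n\hat\rho_n=o_P(\sqrt n),\qquad N_{n,1}-n\hat\rho_n=O(\sqrt{n\log\log n})\quad\text{a.s.},\tag{2.3}
$$

$$
\sqrt n(\hat\Theta_n-\Theta)\xrightarrow{D}N(0,V),\qquad \sqrt n(N_{n,1}/n-v)\xrightarrow{D}N(0,\sigma^2),\tag{2.4}
$$

$$
\hat\Theta_n-\Theta=O(\sqrt{n^{-1}\log\log n})\quad\text{a.s.},\qquad N_{n,1}-nv=O(\sqrt{n\log\log n})\quad\text{a.s.}\tag{2.5}
$$

Substituting for $V_k$ in $\sigma^2$ gives their efficiency theorem.

THEOREM 2.2. *Suppose in addition that $V_k=I_k^{-1}$ for $k=1,2$, where $I_k$ is the Fisher information for $\theta_k$. Then the asymptotic variance of $N_{n,1}/\sqrt n$ equals the Cramér–Rao bound*

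$$
g'\operatorname{diag}\big((v_1I_1)^{-1},(v_2I_2)^{-1}\big)\,g .
$$

REMARK 2.1. The original theorem asks for two derivatives of $\rho$ at $\Theta$. One is enough here, as it is in Zhang (2026). We have also made explicit two conventions used in the original proof. The remainder in (2.1) is an almost sure one, and $\hat\theta_{m,k}$ stops changing if treatment $k$ stops being assigned. For the latter we need only that $\hat\theta_{m,k}$ then has a finite limit.

REMARK 2.2. The proof is organized around inequality (A.4), which has the form

$$
|N_{n,1}-n\hat\rho_n|+c(n-l_n)\le\|W_n-W_{l_n}\|+O(1).
$$

Here $c>0$ is a constant, and $W_n$ consists of $n(\hat\rho_n-v)$ and two coin-tossing sums. We use the inequality three times. The law of large numbers gives consistency and $l_n/n\to1$. The law of the iterated logarithm gives the almost sure rates. Anscombe's argument gives the $o_P(\sqrt n)$ bound.

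**3. Concluding remarks.** Rule (2.2) enters the proof only through two inequalities: $p_{m+1}\le\alpha\hat\rho_m$ above the target, and $p_{m+1}\ge1-\alpha(1-\hat\rho_m)$ below it. The proof therefore applies unchanged to every two-treatment rule that satisfies them. This is the two-treatment case of the family of Yagouti, Degenne and Kaufmann (2026).

The argument does need a restoring drift that stays bounded away from zero near the target. It does not cover the continuous allocation functions of Zhang (2026), for which that drift vanishes.

## APPENDIX: PROOFS

A *centered walk* is a sequence $S(j)$, $j\ge0$, of partial sums of i.i.d. random vectors with mean zero and finite second moments. We use three classical facts about such walks, the last for real-valued steps.

- The law of the iterated logarithm [Hartman and Wintner (1941)]: $S(j)=O(\sqrt{j\log\log j})$ a.s. In particular, $S(j)=o(j)$ a.s.
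- The central limit theorem: $S(j)/\sqrt j\xrightarrow{D}N(0,\operatorname{Var}S(1))$.
- Kolmogorov's inequality: $\mathsf P(\max_{i\le j}|S(i)|>x)\le j\,\mathsf ES(1)^2/x^2$ for $x>0$.

LEMMA A.1. *Let $S$ be a centered walk. Let $\nu_n$ be nonnegative random integers, with arbitrary dependence on $S$, such that $\nu_n/n\to a$ a.s. for a constant $a>0$. Then $S(\nu_n)-S(\lfloor na\rfloor)=o_P(\sqrt n)$.*

PROOF. Working coordinatewise, we may take $S$ real. Apply Kolmogorov's inequality forward and backward from $\lfloor na\rfloor$. For $\varepsilon,\delta>0$, this gives

$$
\mathsf P\big(|S(\nu_n)-S(\lfloor na\rfloor)|>\varepsilon\sqrt n\big)\le\mathsf P\big(|\nu_n-\lfloor na\rfloor|>\delta n\big)+2\delta\,\mathsf ES(1)^2/\varepsilon^2 .
$$

Let $n\to\infty$ and then $\delta\to0$. $\square$

The theorem concerns only the joint law of the assignments and observed responses, so we may construct the trial as follows. Take independent uniform variables $U_1,U_2,\ldots$ on $(0,1)$ and, for each treatment, an i.i.d. list of responses. Let the three sequences be independent. Set

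$$
X_{m,1}=I\{U_m\le p_m\},
$$

where $p_m$ is given by the initial randomization for $m\le 2m_0$. Give the $j$th patient on treatment $k$ the $j$th entry of list $k$.

The occurrence of any given history of the first $m$ patients depends only on $U_1,\ldots,U_m$ and the entries read in that history. Thus $U_{m+1}$ and the first unread entries are independent of the history and have their original laws. The construction therefore has the required distribution.

Let $S_k(j)$ be the sum of the values of $\xi-\theta_k$ over the first $j$ entries of list $k$. Then $S_1$ and $S_2$ are independent centered walks, and (2.1) becomes

$$
\hat\theta_{n,k}-\theta_k=\frac{S_k(N_{n,k})}{N_{n,k}}+o(N_{n,k}^{-1/2})\qquad\text{a.s. on }\{N_{n,k}\to\infty\}.\tag{A.1}
$$

For $n\ge2m_0$, put

$$
D_n=N_{n,1}-n\hat\rho_n,\qquad T_n=n(\hat\rho_n-v),\qquad\text{so that}\quad N_{n,1}-nv=D_n+T_n.\tag{A.2}
$$

Let $c=(1-\alpha)\min(v,1-v)/2$. Then

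$$
\alpha v<v-c<v+c<1-\alpha(1-v).\tag{A.3}
$$

The coins with biases $v\pm c$ define two more centered walks,

$$
B^{\pm}(n)=\sum_{m=1}^n\big(I\{U_m\le v\pm c\}-(v\pm c)\big).
$$

Write $W_n=(T_n,B^-(n),B^+(n))$, and let $\|W\|$ denote the sum of the absolute values of the coordinates of $W$.

LEMMA A.2. *Suppose that $\hat\rho_n\to v$ a.s. Then there are random integers $l_n\in[2m_0,n]$ and an a.s. finite random variable $m_1$ such that, for all $n\ge 2m_0$,*

$$
|D_n|+c(n-l_n)\le\|W_n-W_{l_n}\|+m_1+1.\tag{A.4}
$$

PROOF. By (2.2) and (A.3), there is almost surely a least $m_1\ge2m_0$ such that, for all $m\ge m_1$,

$$
D_m>0\ \Rightarrow\ p_{m+1}\le v-c,\qquad\qquad D_m<0\ \Rightarrow\ p_{m+1}\ge v+c .
$$

Note that $|D_m|\le m$ for every $m$. If $n\le m_1$ or $D_n=0$, take $l_n=n$, and (A.4) holds. Otherwise, let $l=l_n$ be the last $m\in[m_1,n]$ with $D_mD_n\le0$, or $l=m_1$ if there is no such $m$.

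Suppose that $D_n>0$. Then $D_l\le m_1$, and $D_m>0$ for $l<m\le n$. Hence $X_{m,1}\le I\{U_m\le v-c\}$ for $l+2\le m\le n$. Allowing 1 for patient $l+1$, we obtain

$$
N_{n,1}-N_{l,1}\le1+(v-c)(n-l)+B^-(n)-B^-(l).
$$

By (A.2), the left side equals $(D_n-D_l)+(T_n-T_l)+v(n-l)$. Therefore

$$
D_n+c(n-l)\le m_1+1+\big(B^-(n)-B^-(l)\big)-(T_n-T_l),
$$

which implies (A.4).

If $D_n<0$, then $D_l\ge-m_1$, and $X_{m,1}\ge I\{U_m\le v+c\}$ for $l+2\le m\le n$. The same calculation gives

$$
-D_n+c(n-l)\le m_1+1-\big(B^+(n)-B^+(l)\big)+(T_n-T_l).\qquad\square
$$

PROOF OF THEOREM 2.1. *Consistency.* All statements in this step and the next hold almost surely. Each $\hat\theta_{n,k}$ is eventually constant if $N_{n,k}$ is bounded, and otherwise tends to $\theta_k$ by (A.1). By Condition B, $\hat\rho_n$ therefore has a limit in $(0,1)$.

If $N_{n,1}$ were bounded, then eventually $D_m<0$ and $p_{m+1}\ge1-\alpha$. Since $U_m\le1-\alpha$ infinitely often, treatment 1 would be assigned infinitely often, a contradiction. Similarly, if $N_{n,2}$ were bounded, then eventually $p_{m+1}\le\alpha$, whereas $U_m>\alpha$ infinitely often. So both counts diverge, $\hat\Theta_n\to\Theta$ and $\hat\rho_n\to v$.

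Lemma A.2 now applies. Moreover $W_n=o(n)$, and so $\max_{2m_0\le m\le n}\|W_m\|=o(n)$. Both terms on the left of (A.4) are therefore $o(n)$. It follows that

$$
N_{n,k}/n\to v_k\quad(k=1,2),\qquad l_n/n\to1.\tag{A.5}
$$

*Almost sure rates.* By (A.1), (A.5) and the law of the iterated logarithm for $S_k$,

$$
\hat\Theta_n-\Theta=O(\sqrt{n^{-1}\log\log n}).
$$

Since $\rho$ is differentiable at $\Theta$, we have $T_n=O(\sqrt{n\log\log n})$. The walks $B^\pm$ obey the same bound, and hence so do $W_n$ and $W_{l_n}$. By (A.4) and (A.2), so do $D_n$ and $N_{n,1}-nv$. This proves (2.5) and the second part of (2.3).

*Weak limits.* Put

$$
Z_n=\frac1{\sqrt n}\left(\frac{S_1(\lfloor nv_1\rfloor)}{v_1},\ \frac{S_2(\lfloor nv_2\rfloor)}{v_2}\right).
$$

The two walks are independent and the indices are nonrandom, so $Z_n\xrightarrow{D}N(0,V)$. In particular, $Z_n=O_P(1)$.

Let $\tau_n$ be either $n$ or $l_n$. By (A.5), $\tau_n/n\to1$ and $N_{\tau_n,k}/n\to v_k$ a.s. Insert Lemma A.1, with $\nu_n=N_{\tau_n,k}$, into (A.1), and then use the differentiability of $\rho$. This yields

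$$
\sqrt n(\hat\Theta_{\tau_n}-\Theta)=Z_n+o_P(1),\qquad T_{\tau_n}/\sqrt n=g'Z_n+o_P(1).\tag{A.6}
$$

The leading terms are the same for both choices of $\tau_n$, so $T_n-T_{l_n}=o_P(\sqrt n)$. Lemma A.1 with $\nu_n=l_n$ also gives $B^\pm(n)-B^\pm(l_n)=o_P(\sqrt n)$. Thus (A.4) shows that $D_n=o_P(\sqrt n)$, which completes (2.3).

Finally, (A.6) with $\tau_n=n$ gives the first limit in (2.4). Together with (A.2), it also gives

$$
\frac{N_{n,1}-nv}{\sqrt n}=\frac{D_n+T_n}{\sqrt n}=g'Z_n+o_P(1)\xrightarrow{D}N(0,\sigma^2).\qquad\square
$$
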